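\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,centering]{geometry}

\newcommand{\K}{\mathbb K}
\newcommand{\KA}{\mathrm K(A)}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

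\begin{document}

\title{Base loci and syzygies of Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an ample line bundle on a Kummer variety, with pullback $L^2$ to the abelian variety. We prove that $G^m$ satisfies the property $(N_p)$ if $m>(p+1)\beta(L)$, where $\beta$ is the basepoint-freeness threshold. We also reach the value $m=\frac{p+2}{2}$, just beyond Caucci's bound, if $|L|$ has no base divisor and $m\geq 2$, or, in characteristic zero, if $G$ is projectively normal and $m\geq4$. For arbitrary $G$ in characteristic zero, $m>\frac{p+4}{2}$ suffices.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety over an algebraically closed field $\K$ with $\Char(\K)\neq2$. By theorems of Pareschi \cite{Pa} and Caucci \cite{Ca1}, the $m$-th power of an ample line bundle on $A$ has the property $(N_p)$ as soon as $m>p+2$ (see \S\ref{Np} for the definition). Consider now the quotient $\pi\colon A\to\KA$ by the inversion. An ample line bundle $G$ on the Kummer variety $\KA$ pulls back to a square, $\pi^*G=L^2$, and the main theorem of \cite{Ca2} states that $G^m$ satisfies $(N_p)$ if
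\begin{equation}\label{half}
m>\frac{p+2}{2}.
\end{equation}
We go beyond \eqref{half} by taking the base locus of $L$ into account. Let $\beta(L)\leq1$ be the basepoint-freeness threshold of Jiang and Pareschi \cite{JP}, and let $m\geq1$, $p\geq0$ be integers.

\begin{theorem}\label{A}
The line bundle $G^m$ satisfies $(N_p)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $m>(p+1)\,\beta(L)$;
\item[(ii)] $|L|$ has no base divisor, $m\geq2$ and $m\geq\frac{p+2}{2}$.
\end{enumerate}
\end{theorem}

Principal polarizations have a base divisor and $\beta=1$. They require a different method.

\begin{theorem}\label{B}
Assume $\Char(\K)=0$. Then $G^m$ satisfies $(N_p)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $G$ is projectively normal and $m\geq\frac{p+2}{2}$, the inequality being strict if $m\leq3$;
\item[(ii)] $G$ is arbitrary and $m>\frac{p+4}{2}$.
\end{enumerate}
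\end{theorem}

The properties $(N_0)$ for $m\geq2$ and $(N_1)$ for $m\geq3$ are due to Sasaki \cite{Sa} and Khaled \cite{Kh1}. Under some restrictions on the characteristic, Tirabassi \cite{Ti} obtained $(N_p)$ for $m\geq p+2$, and for $m\geq p+1\geq2$ if $|L|$ has no base divisor. The bound \eqref{half} is the best one we know of in the literature. We do not use it, because its proof relies on a lemma that fails for every principal polarization (Remark \ref{gap}). This is the reason for Theorem \ref{B}(ii), which establishes \eqref{half} for all $G$ up to one unit in $m$.

A general complex polarized abelian variety of non-principal type has no base divisor. For a principal polarization, $G$ is projectively normal when no even theta constant vanishes \cite{Kh2}, which is the general case. Finally, Ito \cite{It2} proved that $\beta(L)\leq1/\lfloor\sqrt[g]{d}\rfloor$ for a general $(A,L)$ of dimension $g$ and type $(1,\dots,1,d)$. Hence:

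\begin{corollary}
Let $(A,L)$ be a general complex polarized abelian variety of dimension $g$ and of any given type. Then $G^m$ satisfies $(N_{2m-2})$ for all $m\geq4$. If the type is $(1,\dots,1,d)$, then for all $m\geq 1$ it satisfies $(N_p)$ for $p\leq m\lfloor\sqrt[g]{d}\rfloor-2$.
\end{corollary}

Some hypothesis is needed in order to improve \eqref{half}, as the case $d=1$ of the next statement shows.

\begin{proposition}\label{sharp}
Suppose that $(A,L)=(E,L_E)\times(B,L_B)$, where $E$ is an elliptic curve, $\deg L_E=d$ and $\dim B\geq1$. Then $G^m$ does not satisfy $(N_{2dm-2})$.
\end{proposition}

We do not settle \eqref{half} in full. In characteristic zero, what is left is $p\in\{2m-4,2m-3\}$ when $|L|$ has a base divisor and $G$ is not projectively normal. Nor do we know whether elliptic factors of degree one are the only obstruction to $(N_{2m-2})$ for $m\geq3$.

To prove Theorem \ref{A} we relate the kernel bundle of $G^m$ to the ideal of a point through Mumford's isogeny $(x,y)\mapsto(x+y,x-y)$, which Khaled and Tirabassi used for multiplication maps of even sections. We then multiply $\mathbb Q$-twisted sheaves as in \cite{Ca1}. For Theorem \ref{B} we work with products of determinantal Koszul cycles. These were introduced for Veronese rings by Bruns, Conca and R\"omer \cite{BCR}, and the exchange of cycles of degree one for cycles of degree two also appears in the work of Vu \cite{Vu}. Here they are combined with an alternating path argument, borrowed from matching theory, which makes an induction on $m$ possible.

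\section{Kummer varieties: notation and basic facts}

We take $L$ symmetric. The following facts are standard (see \cite{Sa}, \cite[\S3]{Ti}). The line bundle $G$ is globally generated, $\OO_{\KA}$ is a direct summand of $\pi_*\OO_A$, and $R_m:=H^0(\KA,G^m)$ is the space of even sections of $L^{2m}$. If $L$ is principal, all sections of $L^2$ are even. We put
\[
R=\bigoplus_{m\geq0}R_m,\qquad U=R_1,\qquad S=\operatorname{Sym}U,
\]
and we define the kernel bundle $M_m$ by
\[
0\to M_m\to R_m\otimes\OO_{\KA}\to G^m\to0.
\]

\begin{lemma}\label{va}
If $\Char(\K)=0$ and $G$ is very ample, then either $|L|$ has no base divisor, or $L$ is principal with irreducible theta divisor.
\end{lemma}
\begin{proof}
If there is a base divisor, the decomposition theorem \cite[Theorem 4.3.1]{BL} gives $(A,L)=(A_1,L_1)\times(A_2,L_2)$, where $A_1\neq0$ and $L_1$ is principal with irreducible theta divisor. Then $|L^2|$ does not separate $(x,y)$ from $(-x,y)$, so $A_2=0$.
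\end{proof}

\section{The property $(N_p)$}\label{Np}

The line bundle $G^m$ satisfies the Green--Lazarsfeld property $(N_p)$ if the Koszul complex
\begin{equation}\label{kos}
\textstyle\bigwedge^{i+1}R_m\otimes R_{t-m}\to\bigwedge^{i}R_m\otimes R_{t}\to\bigwedge^{i-1}R_m\otimes R_{t+m}
\end{equation}
is exact for $0\leq i\leq p$ and $t=2m,3m,\dots$. Equivalently, $G^m$ is projectively normal and the resolution of the homogeneous ideal is linear for $p$ steps.

\subsection{A criterion and an obstruction}
In any characteristic, $(N_p)$ follows from the vanishing of $H^1(M_m^{\otimes(i+1)}\otimes G^{mh})$ for $0\leq i\leq p$ and $h\geq1$ (\cite[Proposition 4.1]{Ca1}, as stated in \cite[\S3.1]{Ca2}). It is therefore enough to have
\begin{equation}\label{crit}
H^1(A,\pi^*M_m^{\otimes(i+1)}\otimes L^{2mh})=0\qquad(0\leq i\leq p,\ h\geq1).
\end{equation}
In the other direction, if an embedded variety satisfies $(N_p)$ with $p\geq1$, then a finite intersection with a linear space $\Lambda$ of dimension at most $p$ has length at most $\dim\Lambda+1$ \cite[Theorem 1.1]{EGHP}.

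\begin{proof}[Proof of Proposition \ref{sharp}]
Put $n=2dm$ and suppose that $(N_{n-2})$ holds. For general $y\in B$, the bundle $G^m$ embeds $\pi(E\times\{y\})$ as an elliptic curve of degree $n$. So $n>2$, and the span of this curve has dimension at most $n-1$. The span lies in the hyperplanes $u\boxtimes v$ with $u,v$ even and $v(y)=0$, which cut out on $\KA$ a finite union of curves. A general hyperplane of the span thus meets $\KA$ in a finite scheme of length at least $n$, a contradiction.
\end{proof}

\subsection{Koszul cycles}\label{cycles}
In this subsection $\Char(\K)=0$, and everything applies also to $S$ in place of $R$, that is, to a projective space with $G=\OO(1)$.

We write elements of $R^{\otimes(p+1)}$ as functions $F(x_0,\dots,x_p)$. For $I\subseteq[p]=\{1,\dots,p\}$, let $\ZZ_I$ be the ideal of those that vanish under each substitution $x_i=x_0$ with $i\in I$, and let $\Alt_I$ be skew-symmetrization in the variables indexed by $I$. The component of $\ZZ_{[p]}$ of degree $(t;m_1,\dots,m_p)$ is
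\[
Z_p(t;m_1,\dots,m_p)=H^0(G^t\otimes M_{m_1}\otimes\dots\otimes M_{m_p}).
\]
We write $Z_p(t;m)$ if all $m_i=m$. Its skew-symmetric elements are the cycles of \eqref{kos} for $i=p$. The boundaries are spanned by the elements
\[
f(x_0)\det\big(u_a(x_b)\big)_{0\leq a,b\leq p},\qquad f\in R_{t-m},\ u_a\in R_m,
\]
so they lie in $R_{t-m}(x_0)\,\ZZ_{[p]}$. We call $F\in Z_p(t;m)$ \emph{negligible} if $\Alt_{[p]}F$ is a boundary.

\begin{lemma}\label{negl}
An element $F\in Z_p(t;m)$ is negligible in each of these cases:
\begin{enumerate}
\item[(a)] $\Alt_IF\in R_m(x_0)\,\ZZ_{[p]}$ for some $I$;
\item[(b)] $F=F_1(x_0,x_i)F_2$, where $F_1\in\ZZ_{\{i\}}$ and $F_2$ is a negligible element in the variables other than $x_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $z$ is a cycle, then $\partial(w)\wedge z=\partial(w\wedge z)$ for every chain $w$. This gives (b), and the case $w\in\bigwedge^1R_m$ gives (a).
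\end{proof}

\section{Generic vanishing for the kernel bundles}

Let $g=\dim A$, and let $P_\alpha$ be the line bundle corresponding to $\alpha\in\widehat A$. For $\FF\in D^b(A)$ put $V^i(\FF)=\{\alpha\mid H^i(\FF\otimes P_\alpha)\neq0\}$. We say that $\FF$ is $GV$ if $\codim V^i(\FF)\geq i$ for all $i>0$, and $IT(0)$ if these loci are empty. By the K\"unneth formula, both notions are preserved by $\boxtimes$. The next lemma is a form of the preservation of vanishing of Pareschi and Popa \cite{PP}; see \cite{It1} for similar refinements.

\begin{lemma}\label{pres}
If $\codim\big(V^a(\EE)\cap-V^b(\FF)\big)\geq a+b$ for all $a,b$, then $H^i(\EE\otimes^{\mathbf L}\FF)=0$ for $i>0$. In particular, the product of an $IT(0)$ object and a $GV$ object is $IT(0)$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the Fourier--Mukai functor and $\mathcal C=\Phi\EE\otimes^{\mathbf L}(-1)^*\Phi\FF$. By \cite[(3.7)]{Mu}, $H^i(\EE\otimes^{\mathbf L}\FF)=H^{g+i}(\widehat A,\mathcal C)$. By base change, $\mathcal H^c(\mathcal C)$ is supported on $\bigcup_{a+b=c}V^a(\EE)\cap-V^b(\FF)$, which has dimension at most $g-c$. The hypercohomology spectral sequence gives the vanishing.
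\end{proof}

If $f$ is an isogeny whose degree is a power of $2$, then
\begin{equation}\label{isog}
H^i(f^*\FF\otimes P_\alpha)=\bigoplus_{f^*P_\delta=P_\alpha}H^i(\FF\otimes P_\delta).
\end{equation}
For a class $\lambda\in\mathrm{NS}(A)\otimes\mathbb Z[\frac12]$, the $\mathbb Q$-twisted object $\FF\langle\lambda\rangle$ is called $IT(0)$ if so is $\mu_b^*\FF\otimes N$. Here $\mu_b$ is multiplication by a large power $b$ of $2$, and $N$ is a line bundle of class $b^2\lambda$. By \eqref{isog} this is independent of $b$ and is preserved by $f^*$. By Lemma \ref{pres}, it is preserved by products and by adding an ample class. The basepoint-freeness threshold \cite{JP,Ca1} is
\[
\beta(L)=\inf\{y>0\mid \II_0\langle yL\rangle\text{ is }IT(0)\}\leq1,
\]
where $\II_0$ is the ideal of the origin. Dyadic twists suffice to compute it.

\begin{proposition}\label{kernel}
Put $\GG_m=\pi^*M_m\otimes L^2$.
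\begin{enumerate}
\item[(a)] $\GG_m$ is $GV$, and $V^i(\GG_m)=\emptyset$ for $i\geq2$.
\item[(b)] Let $m\geq2$. If $|L|$ has no base divisor, then $\GG_m$ is $IT(0)$. If $L$ is principal with irreducible theta divisor, then $V^1(\GG_m)$ has at most one point.
\item[(c)] $\pi^*M_m\langle xL\rangle$ is $IT(0)$ for $x>2\beta(L)$.
\end{enumerate}
\end{proposition}

\noindent Part (a) is due to Tirabassi \cite[\S3]{Ti}.

\begin{proof}
Let $q_1,q_2$ be the projections of $A\times A$, and let $\sigma(x,y)=(x+y,x-y)$. Then $\sigma$ is \'etale, $\sigma^*(L\boxtimes L)=L^2\boxtimes L^2$, and
\[
\JJ=\sigma^*(\II_0\boxtimes\II_0)
\]
is the ideal of the reduced union $\Gamma$ of the diagonal and the antidiagonal. The complex $Rq_{1*}(\JJ\otimes q_2^*L^{2m})$ is represented by
\[
H^0(L^{2m})\otimes\OO_A\to q_{1*}(q_2^*L^{2m}|_\Gamma),
\]
and the inversion of the second factor acts on it. An invariant section on $\Gamma$ is determined by its restriction to the diagonal. Since $R_m$ generates $L^{2m}$, the invariant part of the complex is the evaluation $R_m\otimes\OO_A\to L^{2m}$. Therefore
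\begin{equation}\label{summand}
\pi^*M_m\ \text{ is a direct summand of }\ Rq_{1*}(\JJ\otimes q_2^*L^{2m}).
\end{equation}

Let $W=V^1(\II_0\otimes L)$. This is the image of the base locus of $|L|$ under the isogeny $\phi_L\colon A\to\widehat A$, and the higher loci of $\II_0\otimes L$ are empty. Put $\mathcal C_\alpha=Rq_{2*}\big(\JJ\otimes((L^2\otimes P_\alpha)\boxtimes L^2)\big)$. By \eqref{isog},
\begin{equation}\label{kunn}
H^i(\mathcal C_\alpha\otimes P_\gamma)=\bigoplus_{\substack{\delta+\delta'=\alpha\\ \delta-\delta'=\gamma}}\ \bigoplus_{a+b=i}H^a(\II_0\otimes L\otimes P_\delta)\otimes H^b(\II_0\otimes L\otimes P_{\delta'}).
\end{equation}
By \eqref{summand}, $H^1(\GG_m\otimes P_\alpha)$ is contained in $H^1(\mathcal C_\alpha\otimes L^{2m-2})$.

If $m=1$, this group vanishes for general $\alpha$, by \eqref{kunn} with $\gamma=0$. If $m\geq2$, it vanishes whenever $\mathcal C_\alpha$ is $GV$, hence by \eqref{kunn} whenever $\codim\big(W\cap(\alpha-W)\big)\geq2$. This condition holds for general $\alpha$, and for all $\alpha$ if there is no base divisor. If $W$ is an irreducible theta divisor, it fails only when $W=\alpha-W$, which happens for at most one $\alpha$. The vanishing of $H^i(\GG_m\otimes P_\alpha)$ for $i\geq2$ is clear from the sequence defining $M_m$. This proves (a) and (b).

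If $m=\beta(L)=1$, then (c) follows from (a). Otherwise choose a dyadic $y$ with $\beta(L)<y<\min(x/2,m)$. Then $\JJ\langle 2yL\boxtimes2yL\rangle=\sigma^*(\II_0\langle yL\rangle\boxtimes\II_0\langle yL\rangle)$ is $IT(0)$, and hence so is $\JJ\langle xL\boxtimes2mL\rangle$. Pulling back by $\mu_b\times\mathrm{id}$ and using \eqref{summand}, we get (c).
\end{proof}

\begin{corollary}\label{van}
We have $H^1(\KA,G^s\otimes M_{m_1}\otimes\dots\otimes M_{m_k})=0$ for $s>k$. The same holds for $s=k\geq2$ if some $m_i\geq2$, $\Char(\K)=0$, $g\geq2$ and $G$ is very ample.
\end{corollary}
\begin{proof}
The pullback of this bundle is $L^{2(s-k)}\otimes\bigotimes_i\GG_{m_i}$. If $s>k$, it is $IT(0)$ by Lemma \ref{pres}. In the second case, say $m_1\geq2$. Then $V^1(\GG_{m_1})$ is finite by Lemma \ref{va} and Proposition \ref{kernel}(b). So $\GG_{m_1}\otimes\GG_{m_2}$ is $IT(0)$ by Lemma \ref{pres}, and the other factors are $GV$.
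\end{proof}

\begin{remark}\label{gap}
Let $L$ be principal. The image of $R_m\otimes H^0(L^2)\to H^0(L^{2m+2})$ consists of even sections, so $H^1(\GG_m)\neq0$ and Proposition \ref{kernel}(c) is sharp. On the other hand, \cite[Lemma 5.4]{Ca2} asserts that $\pi^*M_m\langle\frac{2m}{p+1}L\rangle$ is $IT(0)$ under \eqref{half}. For $m=p+1\geq2$ this sheaf is $\GG_m$, so that lemma does not hold. The vanishing derived from it can fail as well. If $g=1$, then $\KA=\mathbb P^1$ and $M_m=\OO(-1)^{\oplus m}$, so $H^1(M_m^{\otimes(p+1)}\otimes G^m)\neq0$ for $p>m$, for instance for $(m,p)=(4,5)$. These examples do not contradict the statement of \cite[Theorem 1.1]{Ca2}.
\end{remark}

\section{Proof of Theorem \ref{A}}

Write $M=\pi^*M_m$ and $N=L^{2m}$. For (i), choose a dyadic $x$ with $2\beta(L)<x<\frac{2m}{p+1}$. If $i\leq p$ and $h\geq1$, then
\[
M^{\otimes(i+1)}\otimes N^h=(M\langle xL\rangle)^{\otimes(i+1)}\big\langle(2mh-(i+1)x)L\big\rangle
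\]
is $IT(0)$ by Proposition \ref{kernel}(c). This gives \eqref{crit}.

For (ii) we generate $M$ by a bundle that is only half as negative.

\begin{lemma}\label{cover}
Assume that $|L|$ has no base divisor and $m\geq2$. There is a map of vector bundles $\EE\to M$ such that $\EE\otimes L$ is $GV$, and $H^0(\EE\otimes\mathcal V)\to H^0(M\otimes\mathcal V)$ is surjective for every vector bundle $\mathcal V$ for which $\mathcal V\otimes L^{-2}$ is $IT(0)$.
\end{lemma}

Granting this, let $0\leq i\leq2m-2$ and $h\geq1$. If $a+b=i-1$, then $\EE^{\otimes a}\otimes M^{\otimes b}\otimes N^{h+1}\otimes L^{-2}$ is a product of $GV$ bundles and of a power of $L$ with exponent at least $4m-2i>0$. So it is $IT(0)$. Replacing one factor at a time, we find that
\[
H^0(\EE^{\otimes i}\otimes N^{h+1})\to H^0(M^{\otimes i}\otimes N^{h+1})
\]
is surjective. Moreover
\[
M\otimes\EE^{\otimes i}\otimes N^h=\GG_m\otimes(\EE\otimes L)^{\otimes i}\otimes L^{2mh-i-2}
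\]
is $IT(0)$ by Proposition \ref{kernel}(b). Hence $R_m\otimes H^0(\EE^{\otimes i}\otimes N^h)$ surjects onto $H^0(\EE^{\otimes i}\otimes N^{h+1})$. It follows that $R_m\otimes H^0(M^{\otimes i}\otimes N^h)$ surjects onto $H^0(M^{\otimes i}\otimes N^{h+1})$, that is,
\[
H^1(M^{\otimes(i+1)}\otimes N^h)\hookrightarrow R_m\otimes H^1(M^{\otimes i}\otimes N^h).
\]
Now \eqref{crit} follows by induction on $i$.

\begin{proof}[Proof of Lemma \ref{cover}]
Let $s\colon A\times A\to A$ be the sum, and put $\FF=s_*(L\boxtimes L)\otimes L^{-1}$. The square $s\circ\sigma=\mu_2\circ q_1$ is cartesian, so $\mu_2^*\FF=L^{-2}\otimes H^0(L^2)$. In particular $\FF\otimes L$ is $IT(0)$. The difference of the restrictions to $A\times\{0\}$ and $\{0\}\times A$ defines a map $\FF\to\II_0$, which we complete to a triangle $\mathcal K\to\FF\to\II_0$. After twisting by $L\otimes P_\delta$, the map on sections is
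\[
H^0(L\otimes P_\delta)^{\otimes2}\to H^0(\II_0\otimes L\otimes P_\delta),\qquad u\otimes v\mapsto v(0)u-u(0)v.
\]
It is surjective if $\delta\notin W$. Thus $V^1(\mathcal K\otimes L)$ and $V^2(\mathcal K\otimes L)$ lie in $W$, and the higher loci are empty. Since $\codim W\geq2$, the object $\mathcal K\otimes L$ is $GV$.

Put $\FF'=\sigma^*(\FF\boxtimes\FF)$. In the triangle $\mathcal K'\to\FF'\to\JJ$, the object $\mathcal K'$ is an extension of $\sigma^*(\II_0\boxtimes\mathcal K)$ by $\sigma^*(\mathcal K\boxtimes\FF)$. So $\mathcal K'\otimes(L^2\boxtimes L^2)$ is $GV$. Define $\EE=q_{1*}(\FF'\otimes q_2^*N)$, with the map to $M$ given by \eqref{summand}. If $\mathcal V\otimes L^{-2}$ is $IT(0)$, then so is $(\mathcal V\otimes L^{-2})\boxtimes L^{2m-2}$. Therefore $H^1(\mathcal K'\otimes(\mathcal V\boxtimes N))=0$, which gives the required surjectivity.

Finally, $(\mu_2\times\mu_2)^*\FF'$ is a sum of copies of $L^{-4}\boxtimes L^{-4}$. So $(\mu_2\times\mathrm{id})^*\FF'$ is a direct summand of a sum of copies of $L^{-4}\boxtimes\mu_{2*}L^{-4}$, and $\mu_2^*\EE$ is a direct summand of a sum of copies of $L^{-4}$. Thus $\EE$ is locally free and $\EE\otimes L$ is $GV$.
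\end{proof}

\section{Proof of Theorem \ref{B}}

From now on $\Char(\K)=0$, and we use the notation of \S\ref{cycles}. For $u_0,\dots,u_k\in U$ we write $[u_0,\dots,u_k]_{i_0\dots i_k}=\det(u_a(x_{i_b}))$ and call it a minor in the variables $x_{i_0},\dots,x_{i_k}$. In the polynomial ring $S^{\otimes(p+1)}$, which acts on $R^{\otimes(p+1)}$, consider the prime ideals
\[
\fa_u=(2\text{-minors in }x_0,x_u),\qquad\fb_{uv}=(3\text{-minors in }x_0,x_u,x_v)\subseteq\fa_u\cap\fa_v.
\]
Put $\fa_I=\prod_{i\in I}\fa_i$. The main step is the following.

\begin{proposition}\label{main}
Let $t\geq2m$. Every element of $Z_p(t;m)$ is negligible
\begin{enumerate}
\item[(a)] for the ring $S$, if $m\geq1$ and $p\leq t-2$;
\item[(b)] for the ring $R$, if $m\geq2$ and $p\leq t-5$.
\end{enumerate}
\end{proposition}

Part (b) gives Theorem \ref{B}(ii). Part (a) concerns Veronese embeddings, within the range conjectured by Ottaviani and Paoletti (see \cite{Vu}), and serves here only as a tool. We transfer it to $\KA$ by the next lemma.

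\begin{lemma}\label{gen}
Let $m_1,\dots,m_p\geq1$.
\begin{enumerate}
\item[(a)] For the ring $S$ and $t\geq p$, we have $Z_p(t;m_1,\dots,m_p)\subseteq\fa_{[p]}$.
\item[(b)] For the ring $R$ and $t\geq p+2$, we have
\begin{align*}
Z_p(t+1;m_1,\dots,m_p)&=U(x_0)\,Z_p(t;m_1,\dots,m_p),\\
Z_p(t;m_1+1,m_2,\dots,m_p)&=U(x_1)\,Z_p(t;m_1,\dots,m_p)\quad\text{if }m_1\geq2.
\end{align*}
In particular $R_{t+1}=UR_t$ for $t\geq2$.
\item[(c)] Let $G$ be projectively normal and $g\geq2$. If $t\geq p+3$, or if $t=p+2$ and $m\geq4$, then $Z_p(t;m)\subseteq\fa_{[p]}R^{\otimes(p+1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first equality in (b) follows from Corollary \ref{van}. Now put
\[
\EE=G^t\otimes M_{m_2}\otimes\dots\otimes M_{m_p},\qquad\mathsf P=\bigoplus_{j\geq0}H^0(\EE\otimes G^j).
\]
In all three cases $H^1(\bigwedge^kM_1\otimes\EE\otimes G^j)=0$ for $k=1,2$ and $j\geq0$. On $\KA$ this is Corollary \ref{van}. On projective space it holds because $M_n$ and $\bigwedge^2M_1$ are $1$-regular, and regularity of vector bundles is subadditive. So the $S$-module $\mathsf P$ is generated in degree $0$, with relations in degree $1$.

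The kernel $\mathsf N$ of $R\otimes\mathsf P_0\to\mathsf P$ has $\mathsf N_n=Z_p(t;n,m_2,\dots,m_p)$. The exact sequence
\[
\Tor_1^S(\mathsf P,\K)\to\mathsf N\otimes_S\K\to(R\otimes_S\K)\otimes\mathsf P_0
\]
shows that $\mathsf N$ is generated in degrees at most $2$, which proves (b). In cases (a) and (c) it shows that $\mathsf N$ is generated in degree $1$.

If moreover $H^1(\bigwedge^2M_1\otimes\EE\otimes G^{-1})=0$, then $\bigwedge^2U\otimes H^0(\EE\otimes G^{-1})$ surjects onto $\mathsf N_1$. In that case
\[
Z_p(t;m_1,\dots,m_p)\subseteq\fa_1\,Z_{p-1}(t-1;m_2,\dots,m_p),
\]
and we conclude by induction on $p$. This vanishing holds in (a) by regularity. In (c) it holds by Corollary \ref{van}, unless $(p,t)=(1,3)$. In this last case $m\geq4$, and exchanging the two variables turns $Z_1(3;m)$ into $Z_1(m;3)$, to which the argument applies.
\end{proof}

Theorem \ref{B}(i) follows. If $g=1$, then $\KA$ is a rational normal curve. If $g\geq2$, then $S\to R$ is surjective, so by Lemma \ref{gen}(c) every cycle to be considered lifts to an element of $Z_i(t;m)$ for the ring $S$. This lift is negligible by Proposition \ref{main}(a).

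\subsection{Two lemmas on linear forms}
We say that a linear form on a graded piece of a ring \emph{kills} an ideal, or a set of generators of it, if it vanishes on that piece of the ideal.

\begin{lemma}\label{degree}
Let $\phi_\ell$ be a linear form on $\bigotimes_{u\in E}S_{d_u}$ that depends on $\ell\in U$ as a nonzero homogeneous polynomial of degree $a$. Suppose that each $\phi_\ell$ kills the $\ell(x_u)$, $u\in E$, and the $(\rho+1)$-minors in these variables. Then $\sum_{u\in E}d_u\leq\rho a$.
\end{lemma}
\begin{proof}
The polynomial function $\phi_\ell(\bigotimes_uv_u^{d_u})$ on $U^{1+|E|}$ is annihilated by the polarization operators $\ell\cdot\partial/\partial v_u$. These span the nilradical of a parabolic subalgebra of $\mathfrak{gl}_{1+|E|}$ with Levi factor $\mathfrak{gl}_1\times\mathfrak{gl}_{|E|}$. In the irreducible module of highest weight $(\nu_1,\nu_2,\dots)$, their common kernel is the irreducible module of the Levi factor of highest weight $(\nu_1;\nu_2,\dots)$. So the isotypic components of our function under $\mathfrak{gl}_{|E|}$ correspond to partitions of $\sum d_u$ with all parts at most $a$. The ideal of $(\rho+1)$-minors is the sum of the isotypic components with more than $\rho$ parts \cite{DEP}. Hence our partitions have at most $\rho$ parts.
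\end{proof}

When further variables are present, we apply the lemma after fixing a function of them on which the form is not identically zero.

For $T\subseteq[p]$ put $\ell^T=\prod_{i\in T}\ell(x_i)$. A \emph{matching} of $I$ is a set $\Pi$ of disjoint pairs in $I$. We set
\[
\fa_{I,\Pi}=\prod_{\{u,v\}\in\Pi}\fb_{uv}\prod_{u\in I\text{ unmatched}}\fa_u.
\]

\begin{lemma}\label{core}
Let $I\subseteq[p]$, $e\geq|I|+2$ and $D\leq p\leq2D-1$. Let $\xi$ be a linear form on $S_e\otimes S_D^{\otimes p}$ that does not kill $\fa_I$, but kills $\fa_z\fa_I$ for all $z\in[p]\smallsetminus I$. Suppose that whenever $\xi$ does not kill $\fa_{I,\Pi}$, we have $|\Pi|\leq D-3$ and $|I|-2|\Pi|\geq2$. Then there are $\ell\in U$ and $T\subseteq[p]$, with $|T|\geq p-2$, such that $\xi$ does not kill $\ell(x_0)\ell^T\bigcap_{i\in I}\fa_i$.
\end{lemma}

The proof is postponed to \S\ref{last}. We will use the following inclusions, for distinct $u,v,w$:
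\begin{align}
U(x_0)\,\fb_{uv}&\subseteq\fa_u\fa_v,\label{i1}\\
U(x_0)\,\fb_{uv}\fa_w&\subseteq\fb_{uw}\fa_v+\fb_{vw}\fa_u,\label{i2}\\
U(x_0)\,[a,b,c]_{uvw}&\subseteq\fb_{uv}+\fb_{uw}+\fb_{vw}.\label{i3}
\end{align}
The first comes from the identity $-\ell(x_0)[a,b,c]_{0uv}=\sum_{\mathrm{cyc}}[\ell,a]_{0u}[b,c]_{0v}$. For $\alpha\in\bigwedge^2U$ write $\alpha_u=\alpha(x_0,x_u)$. Skew-symmetrizing the identity in $u,v$ expresses its left side through elements $\alpha_u\beta_v-\beta_u\alpha_v$. These lie in $\fb_{uv}$, because they vanish where $x_0,x_u,x_v$ are linearly dependent. Now \eqref{i2} follows from
\[
(\alpha_u\beta_v-\beta_u\alpha_v)\gamma_w=(\alpha_u\gamma_w-\gamma_u\alpha_w)\beta_v+(\beta_v\alpha_w-\alpha_v\beta_w)\gamma_u+(\gamma_u\beta_w-\beta_u\gamma_w)\alpha_v.
\]
For \eqref{i3}, expand $[\ell,a,b,c]_{0uvw}\in\fb_{uv}$ along the row of $\ell$.

An ideal generated in $x_0$-degree less than $e$ agrees in degree $e$ with its product by $U(x_0)$. All products of ideals $\fa_u,\fb_{uv}$ below have at most $|I|+1<e$ factors, so \emph{the factor $U(x_0)$ in \eqref{i1}--\eqref{i3} can be ignored}. In particular, by \eqref{i1}, a form that kills $\fa_z\fa_I$ also kills every $\fa_z\fa_{I,\Pi}$.

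\subsection{Proof of Proposition \ref{main}}
We argue by induction on $m$, and then on $t$. Note that $R_j=R_mR_{j-m}$ for $j\geq m\geq2$, by Lemma \ref{gen}(b). This settles $p=0$, and it allows us to apply Lemma \ref{negl}(a) to multiples of $R_j(x_0)$ with $j\geq m$. Case (b) with $m=2$ holds because $H^1(\bigwedge^{p+1}M_2\otimes G^{t-2})=0$, by Corollary \ref{van}. So let $p\geq1$, and $m\geq3$ in case (b). Suppose that $\xi_0$ is a nonzero linear form on $Z_p(t;m)$ that vanishes on the negligible elements.

\smallskip
\emph{Step 1: passage to the polynomial ring.} In case (a), put $I=[p]$, $D=m$ and $e=t$, and let $\xi$ be any extension of $\xi_0$. It does not kill $\fa_I$, by Lemma \ref{gen}(a).

In case (b), let $I$ be maximal such that $\xi_0$ does not kill $\fa_I\ZZ_J$, where $J=[p]\smallsetminus I$. Put $D=m-2$ and $e=t-|J|-2$. By Lemma \ref{gen}(b), there is $w\in\ZZ_J$ of degree $(|J|+2;2,\dots,2)$ such that $\xi(F)=\xi_0(Fw)$ does not kill $\fa_I$. This form is defined for $F\in\bigcap_{i\in I}\fa_i$ of degree $(e;D,\dots,D)$, and we extend it arbitrarily. By maximality it kills $\fa_z\fa_I$ for $z\in J$. In both cases $e\geq|I|+2$.

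\smallskip
\emph{Step 2: matchings are small.} Suppose that $\xi(h\,\cdot)\neq0$ for a product of minors $h$ generating $\fa_{I,\Pi}$, and put $j=|\Pi|$. The degree of $h$ in $x_0$ is $|I|-j$. We claim that
\begin{equation}\label{cost}
|I|-j\geq t-m+1\ \text{ if }I=[p],\qquad|I|-j\geq t-m-1\ \text{ otherwise}.
\end{equation}
If $I=[p]$, then $h\in\ZZ_{[p]}$, and the claim is Lemma \ref{negl}(a).

Otherwise $\xi(h\,\cdot)$ kills $\fa_z$ for $z\in J$. It is thus invariant under exchanging a linear factor in $x_0$ with one in $x_z$, so it is symmetric in all the linear factors in $x_0$ and the $x_z$, $z\in J$. It is therefore nonzero on an element in which all these factors equal one form $\ell$. Hence $\xi_0$ is nonzero on some $h\,y\,(\ell^J)^DF$. Here $y$ depends only on the variables in $I$, and $F\in Z_{|J|}(t-|I|+j;2)$ depends on $x_0$ and the variables in $J$. By the case $m=2$, we have $\Alt_JF\in R_{t-|I|+j-2}(x_0)\,\ZZ_J$. Since $h\in\ZZ_I$, Lemma \ref{negl}(a) forces $t-|I|+j-2<m$. This proves \eqref{cost}.

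In particular there is some $i\in I$, and $\xi_0$ does not kill $\fa_i\ZZ_{[p]\smallsetminus\{i\}}$. If $t>2m$, this contradicts Lemma \ref{negl}(b) and the induction on $t$. So $t=2m$. Now \eqref{cost} gives $j\leq p-m-1$ in case (a) and $j\leq p-m$ in case (b). In both cases
\[
j\leq D-3,\qquad D\leq p\leq2D-1,\qquad|I|-2j\geq m-1-j\geq2.
\]
By Lemma \ref{core}, $\xi_0$ does not kill $\ell(x_0)\ell^T\ZZ_{[p]}$ for some $\ell$ and some $T$. Shrinking $T$, we may assume $[p]\smallsetminus T=\{u,v\}$.

\smallskip
\emph{Step 3: lowering $m$.} Let $[p]=C\sqcup C'$. Let $\Delta$ be a $(|C|+1)$-minor in $x_0$ and the variables in $C$, which is a linear form in $x_0$ if $C=\emptyset$. We claim that
\begin{equation}\label{hook}
\Delta\,\ell^{C'}F\ \text{ is negligible for all }\ell\in U\text{ and }F\in Z_p(2m-1;m-1).
\end{equation}
If $C\neq\emptyset$, then $|C'|\leq p-1$, and the induction on $m$ gives $\Alt_{C'}F\in R_m(x_0)\,\ZZ_{C'}$. As $\Delta\in\ZZ_C$ and $\ell^{C'}$ is symmetric, Lemma \ref{negl}(a) applies. If $C=\emptyset$, the induction applied to $\Delta F\in Z_p(2m;m-1)$ gives $\Alt_{[p]}(\Delta F)\in R_{m+1}(x_0)\,\ZZ_{[p]}$, and we conclude in the same way.

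\smallskip
\emph{Step 4: conclusion.} Put $d=m-1$ in case (a) and $d=m-2$ in case (b). By Step 2 and Lemma \ref{gen}, there is $F\in\ZZ_{[p]}$ such that
\[
\phi_\ell(y)=\xi_0\big(\ell(x_0)\,\ell^T\,y(x_u,x_v)\,F\big),\qquad y\in S_d\otimes S_d,
\]
is not identically zero. It has degree $p-1$ in $\ell$. We have
\begin{align*}
\ell(x_0)\ell(x_u)a(x_v)&=[\ell,a]_{0v}\,\ell(x_u)+a(x_0)\ell(x_u)\ell(x_v),\\
\ell(x_0)[a,b]_{uv}&=[\ell,a,b]_{0uv}+[a,b]_{0v}\,\ell(x_u)-[a,b]_{0u}\,\ell(x_v).
\end{align*}
So, by \eqref{hook}, $\phi_\ell$ kills $\ell(x_u)$, $\ell(x_v)$ and the $2$-minors. Lemma \ref{degree} gives $2d\leq p-1$. But $p\leq2d$ in both cases, a contradiction.\qed

\subsection{Proof of Lemma \ref{core}}\label{last}
Let $\Pi$ be a matching of maximal size $j$ such that $\xi$ does not kill $\fa_{I,\Pi}$. Then $0\leq j\leq D-3$. Fix two unmatched indices $r,c\in I$.

\smallskip
\emph{Step 1: making $p-j$ variables collinear.} We modify a product $\fq$ of ideals, the index $c$, and a set $Y$ containing $r$ and $c$, treating the pairs of $\Pi$ one at a time. We maintain three conditions:
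\begin{enumerate}
\item $\xi$ does not kill $\fq\fa_r\fa_c$;
\item the factors of $\fq$ include those of $\fa_{I\smallsetminus\{r,c\},\Pi'}$, for some matching $\Pi'$ of size $j$ that contains the untreated pairs;
\item $\xi$ kills $\fq\fb_{ur}\fa_c$ for all $u\in Y\smallsetminus\{r\}$.
\end{enumerate}
By the maximality of $j$, condition (2) implies that $\xi$ kills $\fq\fb_{cr}$.

At the start, $\fq=\fa_{I\smallsetminus\{r,c\},\Pi}$ and $Y$ consists of the indices in $[p]$ that belong to no pair. Condition (3) holds for $u\in I$ by the maximality of $j$, and for $u\notin I$ by \eqref{i1}.

Let $\{a,b\}$ be an untreated pair. If $\xi$ kills $\fq\fb_{br}\fa_c$, add $b$ to $Y$. Otherwise $\xi$ does not kill $\fq\fa_b\fa_r\fa_c$, by \eqref{i1}, and there are two possibilities.
\begin{itemize}
\item If $\xi$ kills $\fq\fa_b\fb_{ar}\fa_c$, replace $\fq$ by $\fq\fa_b$ and add $a$ to $Y$.
\item If not, then \eqref{i2} and the fact that $\xi$ kills $\fq\fb_{cr}$ show that $\xi$ does not kill $\fq\fb_{ac}\fa_r\fa_b$. Replace $\fq$ by $\fq\fb_{ac}$, the pair $\{a,b\}$ of $\Pi'$ by $\{a,c\}$, and $c$ by $b$. Add $b$ to $Y$. Condition (3) persists for the old indices because $\fb_{ac}\subseteq\fa_c$, and it holds for $b$ by the new condition (2).
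\end{itemize}

At the end $|Y|=p-j$. Put $\fp=\fq\fa_r\fa_c$. Each step added at most one factor, so $\fp$ has at most $|I|$ factors. By construction, each index occurs in at most two factors, and at most $j$ indices of $Y$ occur twice. By (3), and \eqref{i2} with $w=r$, the form $\xi$ kills $\fp\fb_{uv}$ for all distinct $u,v\in Y$.

Choose a product of minors $h$, one from each factor of $\fp$, with $\eta=\xi(h\,\cdot)\neq0$. Then $h\in\bigcap_{i\in I}\fa_i$, and by \eqref{i3} the form $\eta$ kills the $3$-minors in the variables of $Y$. It is defined on a graded piece of positive degree in $x_0$ and of degree $d_u\geq D-2$ in $x_u$, where
\begin{equation}\label{deg}
\sum_{u\in E}d_u\geq|E|(D-1)-j\qquad\text{for all }E\subseteq Y.
\end{equation}

\smallskip
\emph{Step 2: extracting a common linear factor.} Call $T\subseteq[p]$ admissible if $\eta(\ell(x_0)\ell^T\,\cdot)\neq0$ for some $\ell$. The empty set is admissible. By Lemma \ref{degree} for a single variable, any $u\notin T$ with $d_u>|T|+1$ can be added to an admissible $T$. Since $j\leq D-3$, it follows that $[p]\smallsetminus Y$ is admissible. Let $T$ be a maximal admissible set containing it. We must show that $C=[p]\smallsetminus T\subseteq Y$ has at most two elements.

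Suppose $|C|\geq3$. Then $\phi_\ell=\eta(\ell(x_0)\ell^T\,\cdot)$ has degree at most $p-2$ in $\ell$, and it kills $\ell(x_u)$ for $u\in C$.

Assume first that $\phi_\ell$ kills $\ell(x_w)$ for all $w\in Y$ and all $\ell$. By \eqref{deg} we have $\sum_{u\in Y}d_u\geq|Y|D-p$, and $|T\cap Y|\leq|Y|-3$. So Lemma \ref{degree}, with $E=Y$ and $\rho=2$, gives
\[
|Y|(D-1)-p+3\leq2(p-2).
\]
Since $|Y|\geq p-D+3$, this implies $(p-D)(D-4)+4\leq0$. That is impossible for $D\geq4$, as $p\geq D$, and for $D=3$, as then $p-D\leq2$.

Hence there is $w\in Y\cap T$ such that $\psi_\ell=\phi_\ell(\ell(x_w)\,\cdot)$ is not identically zero. It has degree at most $p-1$ in $\ell$, and it kills $\ell(x_u)$ for $u\in C$. It also kills the $2$-minors in the variables of $C$, because $\ell(x_w)[a,b]_{uv}$ is congruent to $[\ell,a,b]_{wuv}$ modulo $\ell(x_u)$ and $\ell(x_v)$. Lemma \ref{degree} with $\rho=1$, together with \eqref{deg}, gives
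\[
2D\leq3(D-1)-j\leq\sum_{u\in C}d_u\leq p-1.
\]
This contradicts $p\leq2D-1$.\qed

\end{document}
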